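\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ito}{\int_{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{\bf Doubly Periodic Self-Dual Vortices for Every Vacuum\\ of a Non-Abelian Chern--Simons Model of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bfseries Abstract.}
We study the $r\times r$ elliptic system governing doubly periodic self-dual non-Abelian Chern--Simons vortices, for a semisimple gauge algebra of any rank $r$. Given $N$ vortex points in arbitrary position, we prove that there are at least $2^r$ solutions as soon as the coupling parameter satisfies $\kappa<c/N$. There is one solution for each of the $2^r$ vacua of the system, and it converges to that vacuum as $\kappa\to0$. The constant $c$ does not depend on the points, and the order $1/N$ is optimal. The proof combines an energy identity with the Leray--Schauder degree. We also prove the Palais--Smale condition in every rank, and we show that exactly one component of the mountain-pass solution tends to zero. So for $r\ge2$ this solution does not approach the unbroken vacuum.
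\end{quote}

\section{Introduction}

Chern--Simons vortices carry both magnetic flux and electric charge, and they are used in models of anyonic superconductivity and of the quantum Hall effect. In the self-dual regime, the method of Taubes \cite{taub} turns their construction into an elliptic problem with exponential nonlinearities and point sources. For the Abelian model of Hong--Kim--Pac \cite{hkp} and Jackiw--Weinberg \cite{jw}, a doubly periodic solution was found by Caffarelli--Yang \cite{caya} and a second one by Tarantello \cite{tar}. That model has two vacua, and each is a limit of periodic vortices as the coupling parameter $\kappa$ tends to zero; see \cite{tar,choe1,choe2,chki}.

The relativistic non-Abelian model of Dunne \cite{dun} leads to a system of $r$ equations with $2^r$ vacua, where $r$ is the rank of the gauge algebra. Planar topological solutions were obtained in every rank by Yang \cite{y97}. In the periodic setting, Nolasco and Tarantello \cite{nota} proved for $SU(3)$ that each of the four vacua is a limit of vortices when there is a single vortex point. For arbitrary vortex points they obtained two solutions, one of which approaches the principal embedding vacuum. Further $SU(3)$ solutions, of bubbling and of mixed type, were constructed under additional hypotheses by Lin--Yan \cite{linyan} and Fan--Lee--Lin \cite{fll}. Han and Tarantello \cite{hata1} obtained two solutions for all algebras of rank $2$. In higher rank, one solution was found by Han--Yang \cite{haya} for $SU(r+1)$, and general Cartan matrices were treated by Han--Lin--Yang \cite{hly}. A second solution was obtained in \cite{hata2} for $SU(r+1)$ with $r=3,4,5$. The restriction on $r$ comes from the Palais--Smale condition, which was left open there for $r\ge6$. To our knowledge, these are the best multiplicity results available for the system.

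Here we show that every vacuum is a limit of periodic vortices, in every rank and for arbitrary vortex points. This gives $2^r$ solutions and answers a question raised at the end of \cite{hata1}. We also find the optimal order, in the number of vortices, of the range of $\kappa$ in which existence holds for all positions of the points. Finally, we prove the Palais--Smale condition in every rank and identify the limit of the mountain-pass solution. Contrary to the expectation stated in \cite{hata1}, it is not the unbroken vacuum when $r\ge2$.

Our existence proof does not use constrained minimization. The sum of the densities obeys a maximum principle, and the Bogomol'nyi energy identity forces every solution to stay near a single vacuum. Both facts persist along a deformation to an algebraic system, so that a degree can be computed near each vacuum separately. Degree theory has been applied to scalar Chern--Simons equations, for instance in \cite{choe2,haso}. In \cite{hly,hata2} it was applied to the finite-dimensional constraints of the present system, whose $2^r$ branches already appear in \cite{nota,hata2}.

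\section{Derivation of a general $r\times r$ nonlinear elliptic system and statement of the main results}

We recall the reduction of the model and refer to \cite{dun,yang,nota,hata1} for details. Let $\mathcal G$ be a semisimple Lie algebra of rank $r$, with Cartan matrix $K$, Cartan generators $H_a$ and simple ladder operators $E_a$. Let $\kappa>0$ be the Chern--Simons parameter and $v_0>0$ the scale of symmetry breaking. The gauge field $A_\mu$ and the adjoint Higgs field $\phi$ are self-dual if
\begin{equation}\label{sd}
D_1\phi\pm\ri D_2\phi=0,\qquad
\ri F_{12}\mp\frac{2}{\kappa^2}\big[[[\phi,\phi^\dagger],\phi]-v_0^2\phi,\phi^\dagger\big]=0 .
\end{equation}
We look for static solutions of the form
\begin{equation}\label{ans}
A_\mu=\ri\sum_{a=1}^rA^a_\mu H_a,\qquad \phi=\sum_{a=1}^r\phi^aE_a .
\end{equation}
The gauge transformations within this ansatz are $A^a_\mu\to A^a_\mu+\partial_\mu\omega_a$, $\phi^a\to\re^{\ri\sum_bK_{ba}\omega_b}\phi^a$. They preserve each $|\phi^a|$, and ``gauge distinct'' will refer to them. We impose 't~Hooft boundary conditions, that is, periodicity up to such transformations, on a cell $\Omega$. We identify $\Omega$ with a flat torus.

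Let $Z_a=\{p_{a,1},\dots,p_{a,N_a}\}$ be the prescribed zeros of $\phi^a$, listed with multiplicity, and put $Z=\bigcup_aZ_a$ and $N=\sum_aN_a$. The vortex problem is equivalent to the following system on the torus:
\begin{equation}\label{master}
\Delta\ln|\phi^a|^2=\frac4{\kappa^2}\sum_{b=1}^rK_{ba}|\phi^b|^2\Big(\sum_{c=1}^rK_{cb}|\phi^c|^2-v_0^2\Big)+4\pi\sum_{s=1}^{N_a}\delta_{p_{a,s}},\quad a=1,\dots,r.
\end{equation}
The fluxes, charges and energy of any solution are
\begin{equation}\label{quant}
\Phi_a=2\pi\sum_{b=1}^r(K^{-1})_{ba}N_b,\qquad Q_a=\kappa\Phi_a,\qquad E=v_0^2\sum_{a=1}^r\Phi_a .
\end{equation}
The vacua within \eqref{ans} are given by $|\phi^a|^2(\sum_cK_{ca}|\phi^c|^2-v_0^2)=0$ for all $a$. For each subset $J$ of $J_*=\{1,\dots,r\}$ there is, up to phases, exactly one vacuum $\phi_J$ with $\phi_J^a\ne0$ precisely for $a\in J$; see \eqref{rho} below. The unbroken vacuum is $\phi_\emptyset=0$, and the principal embedding vacuum is $\phi_{J_*}$.

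Since Cartan matrices are symmetrizable, we can write $K_{ba}=d_bM_{ab}$, where $d_b>0$ and
\begin{equation}\label{M}
M\ \text{is symmetric and positive definite},\qquad M_{ij}\le0\ \text{ for } i\neq j .
\end{equation}

\begin{theorem}\label{th1}
Let $\mathcal G$ be semisimple of rank $r\ge1$. There are positive constants $c_*,c^*,C$, depending only on $K$ and $\Omega$, with the following property. Let $Z_1,\dots,Z_r$ be arbitrary, with at least one vortex point for each simple factor of $\mathcal G$. If
\[0<\kappa<c_*v_0^2/N,\]
then \eqref{sd}--\eqref{ans} admits at least $2^r$ gauge distinct static solutions subject to 't~Hooft boundary conditions, one for each $J\subset J_*$, such that:

(i) $\phi^a$ vanishes exactly on $Z_a$, with the prescribed multiplicities, and $\sum_ad_a|\phi^a|^2<\sum_ad_a|\phi^a_{J_*}|^2$ in $\Omega$;

(ii) the fluxes, charges and energy are given by \eqref{quant};

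(iii) the solution labelled by $J$ satisfies
\[\sum_{a=1}^r\ito\big(|\phi^a|-|\phi^a_J|\big)^2\ud x\le C\,\frac{N^2\kappa^2}{v_0^2},\]
and $|\phi^a|\to|\phi_J^a|$ in $L^p(\Omega)$, $1\le p<\infty$, as $\kappa\to0$. For $J=J_*$ the convergence is also locally uniform in $\Omega\setminus Z$.

On the other hand, if some point belongs to every $Z_a$ with multiplicity at least $n\ge1$, then there is no solution for $\kappa>c^*v_0^2/n$.
\end{theorem}

Only \eqref{M} matters in the proof. Setting
\begin{equation}\label{change}
\re^{u_a}=d_a|\phi^a|^2/v_0^2,\qquad\lambda=4v_0^4/\kappa^2,
\end{equation}
we transform \eqref{master} into
\begin{equation}\label{sys}
\Delta u_i=\lambda\sum_{j=1}^rM_{ij}\re^{u_j}\Big(\sum_{k=1}^rM_{jk}\re^{u_k}-1\Big)+4\pi\sum_{s=1}^{N_i}\delta_{p_{i,s}}\quad\text{on }\Omega,\quad i=1,\dots,r.
\end{equation}
From now on $M$ is any real matrix satisfying \eqref{M}. It is classical \cite{bepl} that $M$ and its principal submatrices have inverses with nonnegative entries, and that these entries are positive in the irreducible case. Hence the conditions
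\begin{equation}\label{rho}
(M\rho^J)_j=1\quad(j\in J),\qquad\rho^J_j=0\quad(j\notin J)
\end{equation}
define a unique $\rho^J\in\R^r$, and $\rho^J_j>0$ for $j\in J$. Under \eqref{change}, $\rho^J$ corresponds to $\phi_J$. With $\one=(1,\dots,1)$ and $\mathbf N=(N_1,\dots,N_r)$, we set
\[
\rho=\rho^{J_*}=M^{-1}\one,\qquad\sigma=\sum_j\rho_j,\qquad\beta=\max_jM_{jj},\qquad\alpha=4\pi M^{-1}\mathbf N ,
\]
and we denote by $D$ the diameter of the torus. We assume that
\begin{equation}\label{alpha}
\alpha_j>0,\qquad j=1,\dots,r,
\end{equation}
which means that each irreducible block of $M$ carries at least one vortex point.

\begin{theorem}\label{th2}
Assume \eqref{M} and \eqref{alpha}.

1. Every solution of \eqref{sys} satisfies
\[
\sum_{j=1}^r\re^{u_j}<\sigma\quad\text{in }\Omega,\qquad\frac1{|\Omega|}\ito\re^{2u_j}\ud x<\rho_j^2,\quad j=1,\dots,r.
\]

2. There is no solution if
\begin{equation}\label{non1}
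\lambda<\frac{16\pi}{|\Omega|}\max_j\frac{(M^{-1}\mathbf N)_j}{M_{jj}\rho_j^2}.
\end{equation}
There is also none if some point belongs to every $Z_j$ with multiplicity at least $n\ge1$ and
\begin{equation}\label{non2}
\lambda<\frac{2n^2}{\beta\sigma D^2}.
\end{equation}

3. There are $\Lambda,C_0>0$, depending only on $M$ and $\Omega$, such that the following holds for $\lambda>\Lambda N^2$. Every solution satisfies
\begin{equation}\label{type}
\sum_{j=1}^r\ito\Big(\re^{u_j/2}-\sqrt{\rho_j^J}\Big)^2\ud x\le\frac{C_0N^2}{\lambda}
\end{equation}
for exactly one $J\subset J_*$, called its type, and every $J\subset J_*$ is the type of some solution. In particular, \eqref{sys} has at least $2^r$ solutions.

4. For fixed vortex points and $\lambda\to+\infty$, solutions of type $J$ satisfy $\re^{u_j}\to\rho^J_j$ in $L^p(\Omega)$, $1\le p<\infty$. For $J=J_*$ the convergence is also locally uniform in $\Omega\setminus Z$.
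\end{theorem}

\begin{remark}
Let $N_j=n$ for all $j$ and let all the points coincide. Then \eqref{non2} excludes solutions for $\lambda<2N^2/(r^2\beta\sigma D^2)$. So the threshold $\Lambda N^2$ is optimal, up to the value of $\Lambda$, among thresholds that do not depend on the positions of the points. This is so even if only one solution is sought.
\end{remark}

\begin{remark}
The system of \cite{hata1}, with parameters $a,b,c,d>0$ and $ad>bc$, is the case
$M=\left(\begin{smallmatrix}a/c&-1\\-1&d/b\end{smallmatrix}\right)$
of \eqref{sys}, written for the unknowns $u_j-\ln\rho_j$. There Theorem \ref{th2} gives four solutions instead of two, and \eqref{non1} is the nonexistence condition of \cite{hata1}. The bound $\re^{u_j}<\rho_j$ of \cite[Theorem 2]{hata1} holds for all four solutions. We do not claim this componentwise bound for $r\ge3$, where part 1 takes its place.
\end{remark}

Our last result concerns the variational structure. A bar denotes the mean value over $\Omega$. Let $u^0_j$ solve
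\[
\Delta u^0_j=4\pi\sum_{s=1}^{N_j}\delta_{p_{j,s}}-\frac{4\pi N_j}{|\Omega|},\qquad\ito u_j^0\ud x=0 .
\]
Then $\re^{u_j^0}$ is smooth and vanishes exactly on $Z_j$. Write $u_j=u^0_j+v_j$ and $U_j=\re^{u_j}$. The solutions of \eqref{sys} correspond to the critical points, in $H=W^{1,2}(\Omega;\R^r)$, of the $C^1$ functional
\begin{equation}\label{I}
I_\lambda(v)=\frac12\sum_{i,j}(M^{-1})_{ij}\ito\nabla v_i\cdot\nabla v_j\ud x+\lambda\ito Q(U)\ud x+\alpha\cdot\bar v,
\end{equation}
where $Q(U)=\frac12(U-\rho)\cdot M(U-\rho)$. Up to normalization, this is the functional of \cite{hata1,hata2}. Put
\[\gamma_j=\frac{\rho_j^2}{2(M^{-1})_{jj}},\qquad\gamma=\min_j\gamma_j .\]

\begin{theorem}\label{th3}
Assume \eqref{M} and \eqref{alpha}, and fix the vortex points.

1. For every $\lambda>0$, each sequence $v_n\in H$ with $I'_\lambda(v_n)\to0$ has a convergent subsequence. In particular, $I_\lambda$ satisfies the Palais--Smale condition.

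2. For all large $\lambda$, $I_\lambda$ has a local minimizer of type $J_*$.

3. For all large $\lambda$ the following holds. Let $v^+$ be any solution of type $J_*$, and let $\xi>1$ satisfy $I_\lambda(v^+-\xi\one)<I_\lambda(v^+)$. Let $m_\lambda$ be the infimum of $\max I_\lambda$ over the paths in $H$ from $v^+$ to $v^+-\xi\one$. Then $m_\lambda$ is a critical value, and every critical point at this level has type $J_*\setminus\{j\}$ for some $j$ with $\gamma_j=\gamma$.
\end{theorem}

Part 3 covers the mountain-pass construction of \cite{hata1,hata2}. For $SU(r+1)$ one has $\gamma_j=(r+1)j(r+1-j)/8$, so the component that tends to zero is the first or the last.

Theorem \ref{th1} follows from Theorem \ref{th2} through \eqref{change}. The next section contains the proofs of Theorems \ref{th2} and \ref{th3}.

\section{Existence of doubly periodic solutions}

For $U\in\R^r$ we set
\[
g_j=1-(MU)_j,\qquad f_j=U_jg_j,\qquad T=\sum_jU_j,\qquad W=\sum_jU_jg_j^2 .
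\]
Thus \eqref{sys} reads $\Delta u=-\lambda Mf(U)$ away from $Z$. The zeros of $f$ are the vectors $\rho^J$, and by \eqref{M},
\begin{equation}\label{gJ}
g_j(\rho^J)\ge1\qquad\text{for }j\notin J .
\end{equation}
For $U\ge0$ we shall use the relations
\begin{equation}\label{alg}
\frac{T^2}{\sigma}\le U\cdot MU\le\beta T^2,\qquad\sum_jf_j\le T-\frac{T^2}{\sigma},
\end{equation}
\begin{equation}\label{alg2}
-f\cdot MU=W-\sum_jf_j=\sum_jU_j(MU)_j^2-U\cdot MU\ge\frac{T^3}{\sigma^2}-\beta T^2 .
\end{equation}
The first inequality in \eqref{alg} is the Cauchy--Schwarz inequality for $T=\rho\cdot MU$, since $\rho\cdot M\rho=\sigma$. The second follows from the signs in \eqref{M}, and the third from $\sum_jf_j=T-U\cdot MU$. In \eqref{alg2} we used $(U\cdot MU)^2\le T\sum_jU_j(MU)_j^2$.

We embed \eqref{sys} in a family of problems. For $t\in[0,1]$ and $v\in X=C(\Omega;\R^r)$, let
\[U_j=\re^{tu^0_j+v_j},\qquad\psi_j=\sqrt{U_j},\]
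and consider
\begin{equation}\label{Pt}
-\Delta v=tM\Big(\lambda f(U)-\frac{\alpha}{|\Omega|}\Big),\qquad\lambda\ito f(U)\ud x=\alpha .
\end{equation}
For $t>0$ the second equation follows from the first. The case $t=1$ is \eqref{sys}, and for $t=0$ all solutions are constant. Until the end of Section \ref{s31}, the letters $c,C$ denote positive constants depending only on $M$ and $\Omega$.

\begin{proposition}\label{pr1}
Let $\lambda>0$ and $t\in[0,1]$. Every solution of \eqref{Pt} satisfies $T\le\sigma$, with strict inequality if $t=1$. Moreover $\psi\in H$, and
\begin{equation}\label{energy}
\ito|\nabla\psi|^2\ud x+\lambda\ito W\ud x\le CN .
\end{equation}
\end{proposition}

{\bf Proof.}\quad If $t=0$, then $U$ is constant and $f_j=\alpha_j/(\lambda|\Omega|)>0$. So $T<\sigma$ by \eqref{alg}, and $\lambda|\Omega|W=\sum_j\alpha_jg_j\le CN$.

Let $t>0$. By elliptic regularity, $v$ is $C^1$ on $\Omega$ and smooth outside $Z$. Outside $Z$ we have $\Delta\ln U_j=-t\lambda(Mf)_j$, so that
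\[\Delta U_j=4|\nabla\psi_j|^2-t\lambda U_j(Mf)_j .\]
Summing over $j$ and using the symmetry of $M$, we find
\begin{equation}\label{DT}
\Delta T=4|\nabla\psi|^2-t\lambda f\cdot MU=4|\nabla\psi|^2+t\lambda\Big(W-\sum_jf_j\Big).
\end{equation}
Near a point $p$ of multiplicity $n\ge1$ in $Z_j$, the function $\psi_j$ is $|x-p|^{tn}$ times a positive $C^1$ function. Hence $\psi$ and $T$ are continuous and of class $W^{1,2}$, and $\int_{\partial B_\vep(p)}|\nabla T|\to0$ as $\vep\to0$. It follows that \eqref{DT} holds in the sense of distributions on all of $\Omega$, with right-hand side in $L^1$. Integrating it gives the Bogomol'nyi energy identity in the form
\[4\ito|\nabla\psi|^2\ud x+t\lambda\ito W\ud x=t\sum_j\alpha_j .\]
Each term on the left is at most $t\sum_j\alpha_j\le CtN$, which proves \eqref{energy}.

By \eqref{DT} and \eqref{alg},
\[\Delta T\ge\frac{t\lambda}{\sigma}\,T(T-\sigma).\]
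Testing with $(T-\sigma)^+$ gives $T\le\sigma$. For $t=1$ the function $T$ is smooth, and the strong maximum principle gives $T<\sigma$ or $T\equiv\sigma$. In the second case $\sum_jf_j\le0$ by \eqref{alg}, which contradicts $\lambda\ito f_j\ud x=\alpha_j>0$. $\square$

\medskip
{\bf Proof of parts 1 and 2 of Theorem \ref{th2}.}\quad Consider a solution of \eqref{sys}. We have just shown that $T<\sigma$. Let $a_j=|\Omega|^{-1/2}\|U_j\|_2>0$. By \eqref{M} and the Cauchy--Schwarz inequality,
\[
0<\frac{\alpha_j}{\lambda|\Omega|}=\bar f_j\le a_j\big(1-(Ma)_j\big)=a_j\big(M(\rho-a)\big)_j .
\]
So $M(\rho-a)$ has positive entries, and therefore $\rho-a$ does too. This completes part 1. Dropping the off-diagonal terms, we now get
\[\frac{\alpha_j}{\lambda|\Omega|}\le M_{jj}a_j(\rho_j-a_j)\le\frac14M_{jj}\rho_j^2,\]
which rules out \eqref{non1}.

Next suppose that the origin belongs to every $Z_j$ with multiplicity at least $n$, and lift $T$ periodically to $\R^2$. Since $T=|\psi|^2$, we have $|\nabla T|^2\le4T|\nabla\psi|^2$. So \eqref{DT} and \eqref{alg2} give
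\begin{equation}\label{lnT}
\Delta\ln T\ge-\lambda\beta T\qquad\text{on }\{T>0\}.
\end{equation}
On this set, define a smooth function $\theta>0$ by $T=\sigma/\cosh^2\theta$. Fix $0<k<n$. We have $\theta\ge\frac12\ln(\sigma/T)$, and $T=O(|x|^{2n})$ near the origin. Hence $\theta+k\ln|x|$ tends to $+\infty$ at the origin, at the other zeros of $T$, and at infinity. It therefore has a minimum point $x_*$. By periodicity, $x_*$ has least modulus among its lattice translates, so $|x_*|\le D$. At $x_*$ we have $|\nabla\theta|=k/|x_*|$ and $\Delta\theta\ge0$, and thus
\[
\Delta\ln T=-2\tanh\theta\,\Delta\theta-\frac{2|\nabla\theta|^2}{\cosh^2\theta}\le-\frac{2k^2}{\sigma D^2}\,T .
\]
Comparing with \eqref{lnT} and letting $k\to n$, we obtain $\lambda\ge2n^2/(\beta\sigma D^2)$. $\square$

\subsection{The degree near each vacuum}\label{s31}

Let $\psi^J\in\R^r$ have components $(\rho^J_j)^{1/2}$, and let $V=\{\psi^J:J\subset J_*\}$. By \eqref{alg}, $V$ lies in the compact set
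\[\Sigma=\{y\in[0,\infty)^r:|y|^2\le\sigma\}.\]
The next lemma says that a solution cannot be close to two different vacua on large sets. We bound the cost of a transition between vacua by the Cauchy--Schwarz argument of Modica and Mortola \cite{momo}.

\begin{lemma}\label{lem1}
There is $C_0=C_0(M,\Omega)$ such that, for all $\lambda>0$ and $t\in[0,1]$, every solution of \eqref{Pt} satisfies
\[\min_J\|\psi-\psi^J\|_2^2\le C_0N^2/\lambda .\]
\end{lemma}

{\bf Proof.}\quad Write $W=|F(\psi)|^2$, where $F_j(y)=y_j(1-\sum_kM_{jk}y_k^2)$. The zero set of $F$ in $\Sigma$ is $V$. The Jacobian matrix of $F$ at $\psi^J$ is block diagonal, with blocks
\[-2\big(\psi^J_jM_{jk}\psi^J_k\big)_{j,k\in J}\qquad\text{and}\qquad\diag\big(g_j(\rho^J)\big)_{j\notin J}.\]
It is invertible by \eqref{M} and \eqref{gJ}. Hence $\dist(y,V)\le C|F(y)|$ on $\Sigma$.

Fix a smooth map $\Pi:\R^r\to\R^r$ that equals the constant $\psi^J$ in a neighborhood of $\psi^J$, for each $J$. On the part of $\Sigma$ outside these neighborhoods, $|F|$ is bounded away from zero. Therefore
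\begin{equation}\label{Pi}
\dist(y,V)+|y-\Pi(y)|+|\Pi'(y)|\le C|F(y)|,\qquad y\in\Sigma .
\end{equation}
By Proposition \ref{pr1}, $\psi$ takes values in $\Sigma$. Let $a$ be the mean value of $\Pi(\psi)$. The two-dimensional Poincar\'e--Sobolev inequality, \eqref{Pi} and \eqref{energy} give
\[
\|\Pi(\psi)-a\|_2\le C\ito|\nabla(\Pi\circ\psi)|\ud x\le C\ito\sqrt W\,|\nabla\psi|\ud x\le\frac{CN}{\sqrt\lambda}.
\]
Since $N\ge1$, we also have
\[\|\psi-\Pi(\psi)\|_2+\|\dist(\psi,V)\|_2\le C\sqrt{N/\lambda}\le CN/\sqrt\lambda .\]
Thus $\|\psi-a\|_2\le CN/\sqrt\lambda$, and
\[|\Omega|^{1/2}\dist(a,V)\le\|\psi-a\|_2+\|\dist(\psi,V)\|_2\le CN/\sqrt\lambda .\]
The lemma follows by taking for $\psi^J$ a point of $V$ nearest to $a$. $\square$

\begin{lemma}\label{lem2}
For fixed $\lambda>0$ and fixed vortex points, there is $R>0$ such that $\|v\|_\infty<R$ for every $t\in[0,1]$ and every solution of \eqref{Pt}.
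\end{lemma}

{\bf Proof.}\quad Since $T\le\sigma$, the functions $\Delta v$, and hence $v-\bar v$, are uniformly bounded. From $\lambda\ito U_jg_j\ud x=\alpha_j$ and $|g_j|\le C$ we get
\begin{equation}\label{mass}
\frac{\alpha_j}{C\lambda}\le\ito U_j\ud x\le\sigma|\Omega| .
\end{equation}
By Jensen's inequality, $|\Omega|\le\ito\re^{tu_j^0}\ud x\le|\Omega|\max\re^{u^0_j}$. So \eqref{mass} bounds $\bar v_j$ from both sides. $\square$

\medskip
We now solve the problem at $t=0$. Set $\delta=\frac13\min_{J\ne J'}|\psi^J-\psi^{J'}|$.

\begin{lemma}\label{lem3}
There is $\eta_0=\eta_0(M)>0$ with the following property. For every $\eta\in(0,\infty)^r$ with $|\eta|<\eta_0$, the equation $f(U)=\eta$ has exactly $2^r$ solutions $U^J$, $J\subset J_*$, in $(0,\infty)^r$. With the square root taken componentwise, they satisfy
\[\big|\sqrt{U^J}-\psi^J\big|<\delta,\qquad\operatorname{sign}\det\big(-f'(U^J)\big)=(-1)^{r-|J|}.\]
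\end{lemma}

{\bf Proof.}\quad The matrix $-f'(U)=\diag(U)M-\diag(g)$ is block triangular at $\rho^J$, and
\[
\det\big(-f'(\rho^J)\big)=(-1)^{r-|J|}\det(M_{jk})_{j,k\in J}\prod_{j\in J}\rho^J_j\prod_{j\notin J}g_j(\rho^J).
\]
This has the sign $(-1)^{r-|J|}$. Choose disjoint open balls $B_J$ centered at $\rho^J$, so small that $f$ maps $B_J$ diffeomorphically onto a neighborhood of $0$. We may also require that on $B_J$ we have $U_j>0$ for $j\in J$, $g_j>0$ for $j\notin J$, and $|\sqrt U-\psi^J|<\delta$ whenever $U\ge0$.

For small $|\eta|$, each $B_J$ contains exactly one solution $U^J$. It has positive entries, because $U^J_j=\eta_j/g_j(U^J)$ for $j\notin J$. Conversely, by \eqref{alg} every positive solution lies in $\{U\ge0,\ T\le\sigma\}$. On the part of this compact set outside the balls, $|f|$ has a positive lower bound. So there are no other positive solutions when $|\eta|$ is small. $\square$

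\medskip
{\bf Proof of part 3 of Theorem \ref{th2}.}\quad Since $|\alpha|\le CN$ and $N\ge1$, we can choose $\Lambda=\Lambda(M,\Omega)$ so that $\lambda>\Lambda N^2$ implies
\begin{equation}\label{choice}
\frac{C_0N^2}{\lambda}<\delta^2|\Omega|,\qquad\frac{|\alpha|}{\lambda|\Omega|}<\eta_0 .
\end{equation}
Fix such a $\lambda$. By Lemma \ref{lem1}, for every solution of \eqref{Pt} the distance $\|\psi-\psi^J\|_2$ is less than $\delta|\Omega|^{1/2}$ for one $J$, and greater than $2\delta|\Omega|^{1/2}$ for all the others. In particular, the type of a solution of \eqref{sys} is well defined.

Let $(-\Delta)^{-1}$ act on functions of mean zero, and define $\mathcal T_t:X\to X$ by
\[
\mathcal T_t(v)=\bar v+\lambda\overline{f(U)}-\frac{\alpha}{|\Omega|}+t\lambda M(-\Delta)^{-1}\big(f(U)-\overline{f(U)}\big).
\]
Taking mean values shows that the fixed points of $\mathcal T_t$ are exactly the solutions of \eqref{Pt}. The map $(t,v)\mapsto(\psi,f(U))$ from $[0,1]\times X$ to $L^2$ is bounded on bounded sets. By dominated convergence it is continuous, also at $t=0$. As $W^{2,2}(\Omega)$ embeds compactly in $C(\Omega)$, the family $\mathcal T_t$ is a compact homotopy.

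With $R$ from Lemma \ref{lem2}, the set
\[
\mathcal O^J=\big\{(t,v)\in[0,1]\times X:\ \|v\|_\infty<R,\ \|\psi-\psi^J\|_2<\delta|\Omega|^{1/2}\big\}
\]
is bounded and relatively open, and its relative boundary contains no solution of \eqref{Pt}. Let $\mathcal O^J_t$ be its slice at $t$. By the generalized homotopy invariance of the Leray--Schauder degree \cite{deim},
\[\deg(\mathrm{id}-\mathcal T_1,\mathcal O^J_1,0)=\deg(\mathrm{id}-\mathcal T_0,\mathcal O^J_0,0).\]
The map $\mathcal T_0$ takes values in the space $\R^r$ of constants. So the degree on the right is the Brouwer degree of
\[\tau\longmapsto\frac{\alpha}{|\Omega|}-\lambda f(\re^{\tau_1},\dots,\re^{\tau_r})\qquad\text{on }\mathcal O_0^J\cap\R^r .\]
By \eqref{choice} and Lemmas \ref{lem2} and \ref{lem3}, this map has exactly one zero there, with Jacobian matrix $-\lambda f'(U^J)\diag(U^J)$. We conclude that
\begin{equation}\label{deg}
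\deg(\mathrm{id}-\mathcal T_1,\mathcal O^J_1,0)=(-1)^{r-|J|}\neq0 .
\end{equation}
Hence \eqref{sys} has a solution of type $J$. $\square$

\subsection{Asymptotic behavior}

From now on $t=1$ and the vortex points are fixed. Constants may depend on these points. They do not depend on $\lambda$ or on the solution, unless stated otherwise.

\begin{lemma}\label{lem4}
For large $\lambda$, every solution of type $J$ satisfies $\|v_j\|_2\le C$ for $j\in J$, and
\begin{equation}\label{level}
\big|I_\lambda(v)-\lambda|\Omega|Q(\rho^J)\big|\le C\sqrt\lambda .
\end{equation}
\end{lemma}

{\bf Proof.}\quad Put $w=v-\bar v$. Since $|f|^2\le\sigma W$, \eqref{energy} gives $\lambda\|f\|_2\le C\sqrt\lambda$. Hence $\|w\|_\infty\le C\|\Delta w\|_2\le C\sqrt\lambda$. By \eqref{mass}, $|\bar v_j|\le\|w\|_\infty+\ln\lambda+C$. Therefore
\begin{equation}\label{vinf}
\|v\|_\infty\le C\sqrt\lambda .
\end{equation}
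For $j\in J$, the set $E_j=\{U_j<\rho_j^J/4\}$ has measure at most $C/\lambda$, by \eqref{type}. Outside $E_j$ we have $|u_j|\le C$, so $|v_j|\le C+|u^0_j|$. Together with \eqref{vinf}, this gives $\|w_j\|_2\le\|v_j\|_2\le C$.

For $j\notin J$, \eqref{type} gives $\lambda\|f_j\|_1\le C\lambda\|U_j\|_1\le C$. Thus $I'_\lambda(v)[w]=0$ yields
\[
\sum_{i,j}(M^{-1})_{ij}\ito\nabla v_i\cdot\nabla v_j\ud x\le\sum_{j\in J}\lambda\|f_j\|_2\|w_j\|_2+\sum_{j\notin J}\lambda\|f_j\|_1\|w_j\|_\infty\le C\sqrt\lambda .
\]
Finally, $|\alpha\cdot\bar v|\le C\sqrt\lambda$, and $\ito|Q(U)-Q(\rho^J)|\ud x\le C\|\psi-\psi^J\|_2\le C/\sqrt\lambda$. These estimates prove \eqref{level}. $\square$

\medskip
{\bf Proof of part 4 of Theorem \ref{th2}.}\quad Convergence in $L^p$ follows from \eqref{type} and $T<\sigma$. For a solution of type $J_*$, consider
\[\Psi=\sum_j\Big(U_j-\rho_j-\rho_j\ln\frac{U_j}{\rho_j}\Big).\]
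Each summand is a nonnegative convex function of $U_j$ that vanishes only at $\rho_j$. By \eqref{DT} and $M\rho=\one$,
\[\Delta\Psi=\Delta T+\lambda\sum_jf_j=4|\nabla\psi|^2+\lambda W\ge0\qquad\text{in }\Omega\setminus Z .\]
Outside $E=\bigcup_jE_j$ we have $\Psi\le C|\psi-\psi^{J_*}|^2$. Also $\|\Psi\|_2\le C$ by Lemma \ref{lem4}. Hence $\|\Psi\|_1\le C/\lambda+C|E|^{1/2}\le C/\sqrt\lambda$. By the mean value inequality, $\Psi\to0$ locally uniformly in $\Omega\setminus Z$, and so $U\to\rho$ in the same sense. Theorem \ref{th2} is proved. $\square$

\subsection{Mountain-pass solution}

We begin with compactness. The main step is a choice of test function which shows that the nonlinearity is uniformly integrable.

\medskip
{\bf Proof of part 1 of Theorem \ref{th3}.}\quad In this proof $\lambda$ is fixed, and constants may depend on it. Since $I_\lambda$ is $C^1$ and smooth functions are dense in $H$, we may assume that each $v_n$ is smooth. Let $\vep_n=\|I'_\lambda(v_n)\|\to0$. We omit the index $n$ where this is harmless. For a number $m\ge1$, define
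\[
L=\ln(1+T),\qquad\ell=\min\{L,m\},\qquad\zeta_j=\frac{U_j}{1+T},\qquad q_j=\ell\,\zeta_j .
\]
The function $q_j$ is Lipschitz and vanishes on $Z_j$. Hence $\ito\nabla u_j^0\cdot\nabla q_j\ud x=4\pi N_j\bar q_j$, and
\begin{equation}\label{test}
I'_\lambda(v)[Mq]=\sum_j\ito\nabla u_j\cdot\nabla q_j\ud x-\lambda\ito\frac{\ell\;f\cdot MU}{1+T}\ud x .
\end{equation}
Outside $Z$ we have $\nabla L=\sum_j\zeta_j\nabla u_j$ and $\nabla\zeta_j=\zeta_j(\nabla u_j-\nabla L)$. Therefore
\[
\sum_j\nabla u_j\cdot\nabla\zeta_j=\sum_j\zeta_j|\nabla u_j-\nabla L|^2+\frac{|\nabla L|^2}{1+T}\ge|\nabla\zeta|^2 .
\]
Since $|\zeta|\le1$ and $0\le\ell\le m$, it follows that almost everywhere
\[
\sum_j\nabla u_j\cdot\nabla q_j\ge|\nabla\ell|^2+\ell|\nabla\zeta|^2\ge\frac1{2m}|\nabla q|^2 .
\]
By \eqref{alg2} and $\ell\le\ln(1+T)$, we also have
\[-\frac{\ell\;f\cdot MU}{1+T}\ge\frac{\ell\,T^2}{2\sigma^2}-C,\]
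with $C$ independent of $m$. Inserting these bounds in \eqref{test} gives
\[
\frac1{2m}\|\nabla q\|_2^2+\frac{\lambda}{2\sigma^2}\ito\ell\,T^2\ud x\le C+C\vep_n\big(\|\nabla q\|_2+m\big).
\]
We absorb the gradient term by Young's inequality and let $n\to\infty$ with $m$ fixed. This yields
\begin{equation}\label{ui}
\limsup_{n\to\infty}\int_{\{T_n>\re^m\}}T_n^2\ud x\le\frac Cm\qquad\text{for all }m\ge1,
\end{equation}
with $C$ independent of $m$. In particular $T_n$ is bounded in $L^2$. By Jensen's inequality, the components of $\bar v_n$ are bounded above.

Let $z_n\in H$ be the function of mean zero such that
\[\sum_{i,j}(M^{-1})_{ij}\ito\nabla z_{n,i}\cdot\nabla\chi_j\ud x=I_\lambda'(v_n)[\chi]\qquad\text{for all $\chi\in H$ with }\bar\chi=0 .\]
Then $z_n\to0$ in $H$, and $h_n=v_n-\bar v_n-z_n$ is given by
\[h_n(x)=\ito G(x,y)F_n(y)\ud y,\qquad F_n=\lambda Mf(U_n).\]
Here $G$ is the Green function of the torus, which satisfies $\re^{2\pi|G(x,y)|}\le C/\dist(x,y)$.

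We now use the argument of Brezis and Merle \cite{brme}. Since $|F_n|\le C(1+T_n^2)$, by \eqref{ui} we can fix $m$ so that, for large $n$, the restriction $F_n^1$ of $F_n$ to $\{T_n>\re^m\}$ satisfies $\|F_n^1\|_1\le\pi/4$. The remainder $F_n-F_n^1$ is uniformly bounded. If $F^1_n\not\equiv0$, Jensen's inequality gives
\[
\ito\re^{8|h_n|}\ud x\le C\ito\ito\re^{2\pi|G(x,y)|}\frac{|F_n^1(y)|}{\|F_n^1\|_1}\ud y\ud x\le C .
\]
If $F^1_n\equiv0$, the final bound is immediate. By the Moser--Trudinger inequality, $\ito\re^{8|z_n|}\ud x\le C$ as well. Hence $\re^{|v_n-\bar v_n|}$ is bounded in $L^4$, and so is $U_n$. Thus $F_n$ is bounded in $L^2$, and $h_n$ is bounded in $W^{2,2}$. Consequently $v_n-\bar v_n$ is precompact in $H$.

Finally, testing with constants gives
\[\alpha_j+o(1)=\lambda\ito U_{n,j}\,g_j(U_n)\ud x\le C\|U_{n,j}\|_2\le C\re^{\bar v_{n,j}} .\]
So the components of $\bar v_n$ are also bounded below, and a subsequence of $v_n$ converges. $\square$

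\medskip
Constants are again independent of $\lambda$. In place of the admissible sets of \cite{caya,nota,hata1}, we use
\[\mathcal A=\{v\in H:\ \bar U_j\ge\rho_j/2,\ j=1,\dots,r\}.\]
For large $\lambda$, all solutions of type $J_*$ lie in the interior of $\mathcal A$. The next lemma contains part 2 of Theorem \ref{th3}.

\begin{lemma}\label{lem5}
For large $\lambda$ we have $I_\lambda\ge c\lambda$ on $\partial\mathcal A$. Moreover, $I_\lambda$ attains its minimum over $\mathcal A$ at an interior point, which is a solution of type $J_*$.
\end{lemma}

{\bf Proof.}\quad Let $v\in\mathcal A$ and $S_j=\{U_j\ge\rho_j/4\}$. Then
\[\rho_j|\Omega|/4\le\int_{S_j}U_j\ud x\le|S_j|^{1/2}\|U\|_2 .\]
Since $u_j^0$ is bounded above, $v_j\ge-C$ on $S_j$. Averaging over $S_j$ and using the Poincar\'e inequality, we get
\begin{equation}\label{mean}
\bar v_j\ge-C-|S_j|^{-1/2}\|v_j-\bar v_j\|_2\ge-C-C\|U\|_2\|\nabla v\|_2 .
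\end{equation}
As $|U|^2\le C(1+Q(U))$, Young's inequality yields
\begin{equation}\label{coer}
I_\lambda(v)\ge c\|\nabla v\|_2^2+(\lambda-C)\ito Q(U)\ud x-C,\qquad v\in\mathcal A .
\end{equation}
On $\partial\mathcal A$ we have $\bar U_j=\rho_j/2$ for some $j$. By convexity, $\ito Q(U)\ud x\ge|\Omega|Q(\bar U)\ge c$ there, which proves the first claim.

By \eqref{mean}, \eqref{coer} and $\re^{\bar v_j}\le\bar U_j$, minimizing sequences in $\mathcal A$ are bounded when $\lambda$ is large. By the Moser--Trudinger inequality, weak convergence of $v$ in $H$ implies strong convergence of $U$ in $L^2$. So the minimum is attained. A solution of type $J_*$ exists by Theorem \ref{th2}, and $Q(\rho)=0$, so the minimum is at most $C\sqrt\lambda$ by \eqref{level}. The minimizer is therefore an interior point, and thus a solution. Since $Q(\rho^J)>0$ for $J\ne J_*$, \eqref{level} shows that its type is $J_*$. $\square$

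\medskip
{\bf Proof of part 3 of Theorem \ref{th3}.}\quad By \eqref{rho}, $\rho^J$ is the unique minimizer of $Q$ on the subspace $\{U_k=0\text{ for }k\notin J\}$. Hence $Q(\rho^J)>Q(\rho^{J'})$ whenever $J\subsetneq J'$. For $J=J_*\setminus\{j\}$ we have
\begin{equation}\label{codim}
\rho^J_k=\rho_k-\frac{(M^{-1})_{kj}}{(M^{-1})_{jj}}\rho_j\le\rho_k,\qquad Q(\rho^J)=\gamma_j .
\end{equation}
So $0<Q(\rho^J)\le\gamma$ holds exactly when $J=J_*\setminus\{j\}$ with $\gamma_j=\gamma$. In view of \eqref{level}, it suffices to show that $m_\lambda$ is a critical value and that
\begin{equation}\label{mp}
c\lambda\le m_\lambda\le\gamma|\Omega|\lambda+C\sqrt\lambda .
\end{equation}

We have $v^+\in\mathcal A$. On the other hand $v^+-\xi\one\notin\mathcal A$, by part 1 of Theorem \ref{th2} and $\re^{-\xi}<1/2$. So every path between these points meets $\partial\mathcal A$, and $m_\lambda\ge c\lambda$ by Lemma \ref{lem5}. At both endpoints $I_\lambda\le C\sqrt\lambda<m_\lambda$. Since the Palais--Smale condition holds, $m_\lambda$ is a critical value by the mountain-pass theorem \cite{amra}.

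For the upper bound we use constant shifts of $v^+$. By \eqref{I}, \eqref{type} and \eqref{level},
\begin{equation}\label{shift}
I_\lambda(v^++\tau)=\lambda|\Omega|\,Q(\re^{\tau_1}\rho_1,\dots,\re^{\tau_r}\rho_r)+\alpha\cdot\tau+O(\sqrt\lambda),
\end{equation}
uniformly for $\tau\in(-\infty,0]^r$. Taking $\tau=-\xi\one$, we see that the assumptions on $\xi$ force $\xi\ge c\lambda$. Choose $j$ with $\gamma_j=\gamma$, put $J=J_*\setminus\{j\}$, and let $\Xi>\xi$ be large. We join $\tau=0$ to $\tau=-\xi\one$ in three steps.

First, define $\tau(s)$ by $\re^{\tau_k(s)}\rho_k=(1-s)\rho_k+s\rho^J_k$ for $0\le s\le1-\re^{-\Xi}$. By \eqref{codim}, $\tau(s)\le0$. By \eqref{shift} and the convexity of $Q$, we have $I_\lambda\le\gamma|\Omega|\lambda+C\sqrt\lambda$ on this arc. It ends at a point with $\tau_j=-\Xi$.

Second, keep $\tau_j=-\Xi$ and move the other coordinates linearly to $-\xi$. On this segment $I_\lambda\le C\lambda-\alpha_j\Xi$, which is negative when $\Xi$ is large enough.

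Third, increase $\tau_j$ from $-\Xi$ to $-\xi$. On this segment, for large $\lambda$,
\[
\frac{\partial}{\partial\tau_j}I_\lambda(v^++\tau)=\alpha_j-\lambda\ito f_j\ud x\ge\alpha_j-C\lambda\re^{-\xi}>0 .
\]
So here $I_\lambda\le I_\lambda(v^+-\xi\one)\le C\sqrt\lambda$. This proves \eqref{mp} and completes the proof of Theorem \ref{th3}. $\square$

\medskip
We leave two questions open. The first is whether $\re^{u_j}<\rho_j$ holds pointwise for each $j$ when $r\ge3$. The second concerns the components $j\notin J$ of a solution of type $J$. By \eqref{type} and \eqref{mass}, the mass of $\lambda\re^{u_j}$ stays between two positive constants as $\lambda\to+\infty$. It would be useful to know for which vortex points these densities remain bounded and for which they concentrate.

\begin{thebibliography}{99}

\bibitem{amra} A. Ambrosetti and P. H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973), 349--381.

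\bibitem{bepl} A. Berman and R. J. Plemmons, Nonnegative Matrices in the Mathematical Sciences, SIAM, 1994.

\bibitem{brme} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{caya} L. Caffarelli and Y. Yang, Vortex condensation in the Chern--Simons Higgs model: an existence theorem, Comm. Math. Phys. 168 (1995), 321--336.

\bibitem{choe1} K. Choe, Asymptotic behavior of condensate solutions in the Chern--Simons--Higgs theory, J. Math. Phys. 48 (2007), 103501.

\bibitem{choe2} K. Choe, Multiple existence results for the self-dual Chern--Simons--Higgs vortex equation, Comm. Partial Differential Equations 34 (2009), 1465--1507.

\bibitem{chki} K. Choe and N. Kim, Blow-up solutions of the self-dual Chern--Simons--Higgs vortex equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

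\bibitem{deim} K. Deimling, Nonlinear Functional Analysis, Springer, 1985.

\bibitem{dun} G. Dunne, Self-Dual Chern--Simons Theories, Lecture Notes in Physics m36, Springer, 1995.

\bibitem{fll} Y.-W. Fan, Y. Lee and C.-S. Lin, Mixed type solutions of the $SU(3)$ models on a torus, Comm. Math. Phys. 343 (2016), 233--271.

\bibitem{haso} J. Han and K. Song, Existence of multiple solutions for the generalized Abelian Chern--Simons--Higgs model on a torus, arXiv:2608.01275.

\bibitem{hly} X. Han, C.-S. Lin and Y. Yang, Resolution of Chern--Simons--Higgs vortex equations, Comm. Math. Phys. 343 (2016), 701--724.

\bibitem{hata1} X. Han and G. Tarantello, Doubly periodic self-dual vortices for a relativistic non-Abelian Chern--Simons model, arXiv:1209.3535.

\bibitem{hata2} X. Han and G. Tarantello, Multiple solutions for the non-Abelian Chern--Simons--Higgs vortex equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1401--1430.

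\bibitem{haya} X. Han and Y. Yang, Relativistic Chern--Simons--Higgs vortex equations, arXiv:1505.03369.

\bibitem{hkp} J. Hong, Y. Kim and P. Y. Pac, Multivortex solutions of the Abelian Chern--Simons--Higgs theory, Phys. Rev. Lett. 64 (1990), 2230--2233.

\bibitem{jw} R. Jackiw and E. J. Weinberg, Self-dual Chern--Simons vortices, Phys. Rev. Lett. 64 (1990), 2234--2237.

\bibitem{linyan} C.-S. Lin and S. Yan, Bubbling solutions for the $SU(3)$ Chern--Simons model on a torus, Comm. Pure Appl. Math. 66 (2013), 991--1027.

\bibitem{momo} L. Modica and S. Mortola, Un esempio di $\Gamma^-$-convergenza, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem{nota} M. Nolasco and G. Tarantello, Vortex condensates for the $SU(3)$ Chern--Simons theory, Comm. Math. Phys. 213 (2000), 599--639.

\bibitem{tar} G. Tarantello, Multiple condensate solutions for the Chern--Simons--Higgs theory, J. Math. Phys. 37 (1996), 3769--3796.

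\bibitem{taub} C. H. Taubes, Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations, Comm. Math. Phys. 72 (1980), 277--292.

\bibitem{y97} Y. Yang, The relativistic non-Abelian Chern--Simons equations, Comm. Math. Phys. 186 (1997), 199--218.

\bibitem{yang} Y. Yang, Solitons in Field Theory and Nonlinear Analysis, Springer, 2001.

\end{thebibliography}

\end{document}
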